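\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{Exact Multiplicity and Dynamics of Spikes in a Population Model with Large Advection and Strong Allee Effect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population subject to the strong Allee effect can survive by moving rapidly up the gradient of a signal. Kong and Wei constructed steady states with spikes at non-degenerate interior maxima of the signal, under sign conditions at the other critical points and on the boundary. They asked whether these assumptions can be removed and whether stable boundary spikes exist. We classify all steady states for large advection. For every Morse signal, each interior or boundary maximum has an explicit critical value of the Allee threshold. If the threshold is below $\ell$ of these values and above the others, there are exactly $3^\ell$ steady states, of which exactly $2^\ell$ are stable. Every solution converges to one of them, and any fixed positive initial density survives when $\ell\ge1$. The classification follows from a spectral gap for the dispersal operator, and also covers many degenerate signals. For real analytic signals, we prove existence of interior spikes without any non-degeneracy condition. Finally, we show that the assumptions cannot be dropped altogether: the exact count fails for a polynomial signal, and existence fails for a $C^\infty$ signal with one critical point.
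\end{abstract}

\section{Introduction}
This paper concerns the large advection limit $\chi\to\infty$ of
\begin{equation}\label{par}
\begin{cases}
u_t=\nabla\cdot(\nabla u-\chi u\nabla A)+u(1-u)(u-\theta),&x\in\Omega,\ t>0,\\
(\nabla u-\chi u\nabla A)\cdot\mathbf n=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x)\ge0,&x\in\Omega,
\end{cases}
\end{equation}
and of its stationary problem
\begin{equation}\label{ss}
\begin{cases}
\nabla\cdot(\nabla u-\chi u\nabla A)+u(1-u)(u-\theta)=0,&x\in\Omega,\\
(\nabla u-\chi u\nabla A)\cdot\mathbf n=0,&x\in\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is a bounded smooth domain with outer normal $\mathbf n$, $A\in C^2(\bar\Omega)$ is the signal, $\theta\in(0,1)$ is the Allee threshold, and $u_0\in C(\bar\Omega)$. Every solution of \eqref{ss} is either zero or positive. Our counts include the zero solution.

\subsection{Allee Effect and Directed Movement}
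Without advection, a population whose density is everywhere below $\theta$ dies out. Cosner and Rodriguez \cite{CR} proposed \eqref{par} and observed numerically that strong directed movement can prevent this. Stream populations with an Allee effect and a constant drift were studied by Wang, Shi and Wang \cite{WSW}.

For logistic growth the model goes back to Belgacem and Cosner \cite{BC}. The concentration of its positive steady state at maxima of $A$ was analyzed by Lam and Ni \cite{LN}, Lam \cite{Lam}, and Chen, Lam and Lou \cite{CLL}. The related principal eigenvalue problem was treated by Chen and Lou \cite{CL}, and for degenerate signals in \cite{PZhou,PZhang}. In the logistic case the positive steady state is unique. The Allee effect destroys this uniqueness.

The closest work to ours is that of Kong and Wei \cite{KW}. They assume that $A$ has $k$ interior local maxima, and that
\begin{itemize}
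\item[(H1)] each critical point of $A$ is a non-degenerate local maximum or satisfies $\Delta A>0$;
\item[(H2)] $\partial_{\mathbf n}A<0$ on $\partial\Omega$.
\end{itemize}
Define the decreasing function
\[
\Theta(\gamma):=\frac{1-\sqrt{1-(3/4)^\gamma}}{1+\sqrt{1-(3/4)^\gamma}}.
\]
For $\theta<\Theta(n/2)$ and large $\chi$, Theorem 1.1 of \cite{KW} gives solutions of \eqref{ss} with a tall spike, a low spike or no spike at each maximum. Their Theorem 1.2 states that these are stable exactly when there is no low spike. The existence of boundary spikes and the removal of the assumptions on $A$ are posed there as open problems. The paper also leaves undecided whether other steady states exist, and which initial data survive.

\subsection{Motivations and Main Results}
Let $x_1,\dots,x_k$, $k\ge1$, be strict local maximum points of $A$ relative to $\bar\Omega$. Boundary points are allowed. Put $A_m=A(x_m)$, and fix $r_0>0$ such that the sets $B_m=\{x\in\bar\Omega:|x-x_m|\le r_0\}$ are disjoint and $A<A_m$ in $B_m\setminus\{x_m\}$. Set
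\[
\phi_m=e^{\chi(A-A_m)},\qquad Z_m(\chi)=\int_{B_m}\phi_m\,dx .
\]
Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-\nabla\cdot(e^{\chi A}\nabla w)=\lambda e^{\chi A}w$ with $\partial_{\mathbf n}w=0$. We use two hypotheses, in which $\chi\to\infty$, possibly only along a sequence:
\begin{itemize}
\item[(G)] $\lambda_{k+1}\to\infty$;
\item[(M)] $Z_m(2\chi)/Z_m(\chi)\to a_m>0$ and $Z_m(3\chi)/Z_m(\chi)\to b_m$ for each $m$.
\end{itemize}
By H\"older's inequality, $\rho_m:=a_m^2/b_m\in(0,1]$.

Formally, inserting $u\approx c(t)\phi_m$ in \eqref{par} and integrating over $B_m$ gives
\[
\dot c=h_m(c):=c\big(-\theta+(1+\theta)a_mc-b_mc^2\big).
\]
This balance, for Gaussian $\phi_m$, determines the heights in \cite{KW}. Let
\[
\theta_m^*:=\frac{1-\sqrt{1-\rho_m}}{1+\sqrt{1-\rho_m}} .
\]
If $\theta<\theta_m^*$, that is, if $(1+\theta)^2\rho_m>4\theta$, then $h_m$ has three simple zeros $0<c_m^-<c_m^+$. If $\theta_m^*<\theta<1$, its only real zero is $0$. Our main result says that these cubics describe all the steady states.

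\begin{theorem}\label{T1}
Assume (G) and (M).
\begin{itemize}
\item[(i)] Let $\theta\in(0,1)\setminus\{\theta_1^*,\dots,\theta_k^*\}$ and $\ell=\#\{m:\theta<\theta_m^*\}$. For large $\chi$, problem \eqref{ss} has exactly $3^\ell$ solutions. There is one solution $u$ for each choice of real zeros $c_m$ of $h_m$, $m=1,\dots,k$. It satisfies
\[
\int_{B_m}|u-c_m\phi_m|\,dx=o(Z_m(\chi)),
\]
and it is exponentially small on compact subsets of $\bar\Omega\setminus\{x_1,\dots,x_k\}$. If $\lambda_{k+1}\ge\chi^s$ for some $s>0$, then
\begin{equation}\label{unif}
u=\sum_{m=1}^kc_m\phi_m\mathbf 1_{B_m}+o(1)\quad\text{uniformly in }\bar\Omega .
\end{equation}
\item[(ii)] There is $\chi_0$ such that \eqref{ss} has at most $3^k$ solutions for all $\chi\ge\chi_0$ and all $\theta\in(0,1)$.
\item[(iii)] Let $k=1$ and $\theta_1^*<1$. For large $\chi$ there is $\theta_\chi$, with $\theta_\chi\to\theta_1^*$, such that \eqref{ss} has exactly three solutions for $\theta\in(0,\theta_\chi)$, two for $\theta=\theta_\chi$, and one for $\theta\in(\theta_\chi,1)$.
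\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $u$ be a solution in Theorem \ref{T1}(i), and let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of the linearization at $u$. Then $\sigma_1,\dots,\sigma_k$ converge to the numbers $h_m'(c_m)$ arranged in decreasing order, and $\sigma_{k+1}\to-\infty$. Thus $u$ is non-degenerate and its Morse index is $\#\{m:c_m=c_m^-\}$. Exactly $2^\ell$ solutions are stable.
\end{theorem}

At $u=0$ we have $\sigma_j=-\theta-\lambda_j$, so (G) is necessary for Theorem \ref{T2}.

We next give local conditions on $A$ that imply (G) and (M). A \emph{chart} at $p\in\bar\Omega$ is a smooth coordinate system $y$, centered at $p$, in which $\bar\Omega$ is locally $\mathbb K=\R^n$ or $\mathbb K=\{y_n\ge0\}$.
\begin{itemize}
\item We call $p$ a \emph{peak of exponent} $\gamma$ if, in some chart,
\[
-\sum_{i=1}^n\kappa_iy_i\partial_iA=(1+o(1))H(y)\quad\text{as }y\to0 .
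\]
Here $\kappa_i>0$, $\sum\kappa_i=\gamma$, and $H\in C(\mathbb K)$ is positive away from $0$, with $H(t^{\kappa_1}y_1,\dots,t^{\kappa_n}y_n)=tH(y)$ for $t>0$.
\item We call $p$ a \emph{transit point} if, in some chart, there is a $C^1$ vector field $X$ with $X\cdot\nabla A\ge c|X|^\beta$ near $0$, for some $c>0$ and $\beta\ge2$, such that either $X(0)\ne0$ or $\dv X(0)>0$. If $p\in\partial\Omega$, we also require $X_n\ge0$ on $\{y_n=0\}$.
\end{itemize}
The signal is \emph{tame} if it has finitely many peaks and all other points of $\bar\Omega$ are transit points. Peaks may be degenerate: $-y_1^4-y_2^6$ has a peak of exponent $5/12$. The signal is \emph{Morse} if all critical points of $A$ in $\bar\Omega$ and all critical points of $A|_{\partial\Omega}$ are non-degenerate. This is a generic condition.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] Let $A$ be tame, with peaks $x_m$ of exponents $\gamma_m$. Then $\lambda_{k+1}\ge\chi^s$ for some $s>0$ and all large $\chi$, and (M) holds with $a_m=2^{-\gamma_m}$, $b_m=3^{-\gamma_m}$. In particular $\theta_m^*=\Theta(\gamma_m)$.
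\item[(ii)] Every Morse signal is tame. Its peaks are its local maximum points in $\bar\Omega$, with $\gamma_m=n/2$ if $\nabla A(x_m)=0$ and $\gamma_m=(n+1)/2$ otherwise. The signals of \cite{KW} are also tame, with $\gamma_m=n/2$.
\item[(iii)] If $n=1$ and $x_1,\dots,x_k$ are the only local maximum points of $A$, strict or not, then (G) holds.
\end{itemize}
\end{theorem}

At a non-degenerate interior maximum, $\phi_m$ is uniformly close to a Gaussian, so \eqref{unif} is the profile of \cite{KW}. Hence the solutions found there are the only nontrivial ones, and none exist for $\theta>\Theta(n/2)$. For Morse signals neither (H1) nor (H2) is needed. A boundary maximum with $\partial_{\mathbf n}A>0$ carries a stable spike for $\theta<\Theta(\frac{n+1}2)$, and no spike for larger $\theta$.

The next theorem proves the survival observed in \cite{CR}, with the sharp range of $\theta$.

\begin{theorem}\label{T4}
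Under the assumptions of Theorem \ref{T1}(i), for large $\chi$ every solution of \eqref{par} converges uniformly, as $t\to\infty$, to a solution of \eqref{ss}. In particular, if $\ell=0$, every solution tends to zero. Suppose that $x_m$ is a peak, $\theta<\theta_m^*$ and $u_0(x_m)>0$. Then for $\chi\ge\chi(u_0)$ the limit has $c_m=c_m^+$, however small $u_0$ is.
\end{theorem}

It is natural to ask whether anything need be assumed beyond $A$ having finitely many local maxima. For existence, analyticity near the maxima is enough.

\begin{theorem}\label{T5}
Let $x_1,\dots,x_k\in\Omega$ be strict local maximum points near which $A$ is real analytic. No other assumption is made on $A\in C^2(\bar\Omega)$. Let $0<\theta<\Theta(n/2)$, and fix $r_0$ small. For large $\chi$, problem \eqref{ss} has at least $3^k$ solutions. For each $I\subset\{1,\dots,k\}$, one of them exceeds $\theta$ somewhere in each $B_m$, $m\in I$, and is exponentially small outside these sets.
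\end{theorem}

However, the exact count can fail for analytic signals, and existence can fail for smooth ones.

\begin{theorem}\label{T6}
\begin{itemize}
\item[(i)] On the closed unit disc, $A(x,y)=x^{25}-y^4-x^4y^2$ has just one local maximum, which is a peak of exponent $3/2$. Nevertheless, for $\theta=1/3>\Theta(3/2)$, problem \eqref{ss} has a positive solution for all large $\chi$.
\item[(ii)] For each $\theta\in(0,1)$ there is $A\in C^\infty[-1,1]$, with $xA'(x)<0$ for $x\ne0$, and there are sequences $\chi_j,\chi_j'\to\infty$, such that \eqref{ss} has no positive solution for $\chi=\chi_j$ and exactly two for $\chi=\chi_j'$.
\end{itemize}
\end{theorem}

As in \cite{KW}, we use a Lyapunov--Schmidt reduction in the heights of the spikes. Because the derivative of the nonlinearity is bounded above, the reduction can be made global, as in Amann \cite{Am79}. That a large spectral gap leads to an ordinary differential equation is familiar from Conway, Hoff and Smoller \cite{CHS}. The difficulty here is that the natural energy gives exponentially different weights to maxima of different heights. We overcome it by an $L^1$ estimate for the dispersal semigroup at a time of order $\chi/\lambda_{k+1}$.

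Section \ref{S2} proves Theorem \ref{T1}, and Section \ref{S3} proves Theorem \ref{T2}. Hypotheses (G) and (M) are verified in Section \ref{S4}. Section \ref{S5} treats the dynamics, and Section \ref{S6} treats analytic signals and the counterexamples.

\section{Construction and Classification of Spikes}\label{S2}
In this section and the next we assume (G) and (M), and write $\Lambda=\lambda_{k+1}$. We work along an arbitrary sequence $\chi\to\infty$. The parameter $\theta\in[0,1]$ and all functions may vary along the sequence, so the resulting estimates are uniform. Inequalities are meant for large $\chi$.

Put $g(u)=(1-u)(u-\theta)$ and $f(u)=ug(u)$. Then
\[
g\le\tfrac14,\qquad f'\le\tfrac13\qquad\text{on }\R .
\]
Let $\cL u=\nabla\cdot(\nabla u-\chi u\nabla A)$, acting on the set $\mathcal D$ of functions that lie in every $W^{2,p}(\Omega)$ and satisfy the no-flux condition. The operator $-\cL$ is symmetric for $(u,v)_\chi=\int uv\,e^{-\chi A}$. It has eigenvalues $\lambda_j$ and quadratic form
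\[
Q(u)=\int_\Omega e^{\chi A}|\nabla(e^{-\chi A}u)|^2 .
\]
The semigroup $e^{t\cL}$ preserves positivity and mass, so it is a contraction on $L^1(\Omega)$. Since $g(u)<0$ for $u<0$, testing \eqref{ss} with the negative part of $e^{-\chi A}u$ shows that its solutions are non-negative. They are zero or positive by the strong maximum principle.

\subsection{Approximate Solutions}
Choose smooth cut-offs $0\le\eta_m\le1$, supported in $\{|x-x_m|<r_0\}$ and equal to $1$ near $x_m$, with $\partial_{\mathbf n}\eta_m=0$. At a boundary point, a product cut-off in normal coordinates will do. Fix $\delta\in(0,\frac12]$ such that $A\le A_m-2\delta$ at all points of $B_m$ where $\eta_m\neq1$. Define
\[
\psi_m=\eta_m\phi_m,\qquad U_m=\{x\in B_m:A>A_m-\delta\},\qquad
\Phi=\begin{cases}\phi_m&\text{in }U_m,\\ e^{-\delta\chi}&\text{outside }\bigcup_mU_m .\end{cases}
\]
Then $\psi_m\in\mathcal D$, and
\begin{equation}\label{basic}
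|\cL\psi_m|\le C\chi e^{-2\delta\chi},\qquad \sum_m\psi_m\le\Phi\le\sum_m\psi_m+e^{-\delta\chi}.
\end{equation}
Moreover $e^{-\delta\chi}\le\Phi\le1$, and $\Phi$ varies by a bounded factor on balls of radius $1/\chi$.

Let $\av{F}_m=\int_{U_m}F\phi_m\big/\int_{U_m}\phi_m$. Write $\|\cdot\|_{p,m}$ and $\Var_m$ for the $L^p$ norm and the variance with respect to this probability measure. By continuity of $A$ we have $\int_{U_m}\phi_m\ge e^{-o(\chi)}$. Therefore
\begin{equation}\label{mom}
\av{\phi_m}_m\to a_m,\qquad \av{\phi_m^2}_m\to b_m,\qquad \int_\Omega\eta_m\psi_m=\big(1+O(e^{-\delta\chi/2})\big)\int_{U_m}\phi_m .
\end{equation}
We also use the Lipschitz cut-off $\xi_m=\min\{1,2(A-A_m+\delta)/\delta\}$ in $U_m$, extended by zero. The set where $\xi_m\neq1$ has probability at most $e^{-\delta\chi/3}$.

The $\psi_m$ are mutually orthogonal. The \emph{heights} of a function $z$ are
\[
P_mz=\frac{(z,\psi_m)_\chi}{\|\psi_m\|_\chi^2}=\frac{\int\eta_mz}{\int\eta_m\psi_m},\qquad P=(P_1,\dots,P_k).
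\]

\begin{lemma}\label{Lpoin}
If $v\in H^1(\Omega)$ and $Pv=0$, then $Q(v)\ge\frac\Lambda2\|v\|_\chi^2$. If $F\in H^1(\Omega)\cap L^\infty(\Omega)$, then
\begin{equation}\label{poin}
\Var_mF\le4\Lambda^{-1}\av{\xi_m^2|\nabla F|^2}_m+e^{-\delta\chi/4}\sup_{U_m}F^2 .
\end{equation}
\end{lemma}
\begin{proof}
On the span of the orthogonal functions $v,\psi_1,\dots,\psi_k$, the largest Rayleigh quotient of $Q$ is at least $\Lambda$. It is at most the sum of the Rayleigh quotients of these functions, and those of the $\psi_m$ tend to zero. This proves the first claim.

Apply it to $v=\phi_m(\xi_mF-b\eta_m)$, where $b=P_m(\phi_m\xi_mF)$, so that $|b|\le\sup_{U_m}|F|$. Since $\int\eta_m^2\phi_m\ge\int_{U_m}\phi_m$, we obtain
\[
\tfrac\Lambda2\Var_m(\xi_mF)\le\av{|\nabla(\xi_mF)|^2}_m+e^{-\delta\chi}b^2 .
\]
Now \eqref{poin} follows, because $\xi_m=1$ outside a set of probability $e^{-\delta\chi/3}$.
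\end{proof}

\subsection{Linearized Projected Problem}
We study $\cL z+qz=r$, where $z\in\mathcal D$, $q$ and $r$ are continuous, and $q\le K$ for a fixed $K\ge0$. No uniform lower bound on $q$ is assumed.

Let $x\in\bar\Omega$ and $D=\Omega\cap B(x,1/\chi)$. The function $w=e^{-\chi(A-A(x))}|z|$ satisfies $-\nabla\cdot(\omega\nabla w)\le K\omega w+|r|$ weakly, with the Neumann condition, where $\omega=e^{\chi(A-A(x))}$ is comparable to $1$ on $D$. Rescale $D$ to unit size, and flatten and reflect at the boundary. The De Giorgi--Moser local boundedness theorem \cite[Theorem 4.1]{HL} gives, for $p>n$,
\begin{equation}\label{moser}
|z(x)|\le C\chi^n\|z\|_{L^1(D)}+C\chi^{n/p-2}\|r\|_{L^p(D)} .
\end{equation}
This estimate does not use (G) or (M).

\begin{lemma}\label{Llocal}
Let $z\in\mathcal D$, let $V=z/\phi_m-b$ with $b$ constant, and let $F=-\cL z/\phi_m$. Suppose that $FV\le KV^2+G|V|$ in $U_m$, with $G\ge0$. Put $S=\sup_{U_m}|V|$. Then
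\begin{align}
\Var_mV&\le C\Lambda^{-1}\big(\|V\|_{2,m}^2+\|G\|_{2,m}^2\big)+Ce^{-\delta\chi/4}S^2,\label{var}\\
\|V\|_{p,m}&\le C_p\big(|\av V_m|+\Lambda^{-1}\|G\|_{p,m}+e^{-\delta\chi/(4p)}S\big),\qquad p=2,4,8,\dots\label{Lp}
\end{align}
\end{lemma}
\begin{proof}
We omit the index $m$. Test $-\nabla\cdot(\phi\nabla V)=\phi F$ with $\xi^2|V|^{2s-2}V$, where $s\ge1$. With $V_s=|V|^{s-1}V$, this gives
\[
\av{\xi^2|\nabla V_s|^2}\le C_s\big(\|V\|_{2s}^{2s}+\|G\|_{2s}\|V\|_{2s}^{2s-1}+e^{-\delta\chi/4}S^{2s}\big).
\]
Apply \eqref{poin} to $V_s$. The case $s=1$ is \eqref{var}. In general, $\Lambda\to\infty$ and Young's inequality allow us to absorb the terms containing $\|V\|_{2s}$. We get
\[
\|V\|_{2s}\le C_s\big(|\av{V_s}|^{1/s}+\Lambda^{-1}\|G\|_{2s}+e^{-\delta\chi/(8s)}S\big).
\]
Since $|\av{V_s}|^{1/s}\le\|V\|_s$, induction over $s=1,2,4,\dots$ gives \eqref{Lp}.
\end{proof}

The following lemma decouples the maxima. Its point is that the time $\tau$ is $o(\chi)$, so growth by a factor $e^{K\tau}$ cannot compensate for exponential smallness.

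\begin{lemma}\label{Lmix}
Let $\tau=(1+\max A-\min A)\chi/\Lambda$. For $0\le t\le\tau$,
\begin{equation}\label{stay}
\|e^{t\cL}\psi_m-\psi_m\|_{L^1}\le C\chi^2e^{-2\delta\chi}.
\end{equation}
If $\|v\|_\infty\le1$, there are numbers $\alpha_m$, with $|\alpha_m|\le e^{o(\chi)}$, such that
\[
\Big\|e^{\tau\cL}v-\sum_m\alpha_m\psi_m\Big\|_{L^1}\le e^{-\delta\chi}.
\]
\end{lemma}
\begin{proof}
The left side of \eqref{stay} is at most $t\|\cL\psi_m\|_{L^1}$, so \eqref{stay} follows from \eqref{basic}. Let $\Pi$ be the orthogonal projection onto the span of the first $k$ eigenfunctions. For $\|v\|_\infty\le1$,
\begin{equation}\label{tail}
\|e^{\tau\cL}(1-\Pi)v\|_{L^1}\le\Big(\int e^{\chi A}\Big)^{1/2}e^{-\Lambda\tau}\|v\|_\chi\le|\Omega|e^{-\chi}.
\end{equation}
Hence $\tilde\psi_m=e^{\tau\cL}\Pi\psi_m$ satisfies $\|\tilde\psi_m-\psi_m\|_{L^1}\le C\chi^2e^{-2\delta\chi}$. The $\psi_m$ have disjoint supports, and $\|\psi_m\|_{L^1}\ge e^{-o(\chi)}$. Therefore
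\[
\Big\|\sum\alpha_m\tilde\psi_m\Big\|_{L^1}\ge\frac12\sum|\alpha_m|\,\|\psi_m\|_{L^1}\quad\text{for all }\alpha\in\R^k .
\]
In particular, the $\tilde\psi_m$ form a basis of the range of $\Pi$. Write $e^{\tau\cL}\Pi v=\sum\alpha_m\tilde\psi_m$. This function is bounded in $L^1$, by \eqref{tail} and the contraction property. So $|\alpha_m|\le e^{o(\chi)}$, and the lemma follows.
\end{proof}

We call a sequence of continuous functions $z$ \emph{moderate} if
\[
|z|\le e^{o(\chi)}\Phi\ \text{ in }\Omega,\qquad \|z/\phi_m\|_{p,m}=O(1)\ \text{ for all $m$ and all }p<\infty .
\]
The $\psi_m$ are moderate. Products of moderate sequences are moderate, and so are linear combinations with bounded coefficients.

\begin{proposition}\label{Plin}
Let $\cL z+qz=r$, where $q\le K$, $r$ is moderate and $Pz=O(1)$. Then $z$ is moderate, $P(\cL z)\to0$, and
\begin{equation}\label{flat}
\|z/\phi_m-P_mz\|_{p,m}\to0\quad\text{for all $m$ and all }p<\infty .
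\end{equation}
\end{proposition}
\begin{proof}
Put $N=1+\|z\|_\infty$.

\textbf{Step A: localization.} Regard $z$ as a stationary solution of $z_t=\cL z+qz-r$. The comparison principle gives
\[
|z|\le e^{K\tau}e^{\tau\cL}|z|+\int_0^\tau e^{Kt}e^{t\cL}|r|\,dt .
\]
By Lemma \ref{Lmix} and \eqref{basic}, it follows that $|z|\le e^{o(\chi)}N(\Phi+\varrho)$, where $\varrho\ge0$ and $\|\varrho\|_{L^1}\le e^{-\delta\chi}$. Insert this in \eqref{moser}. Since $\Phi\ge e^{-\delta\chi}$ and $\Phi$ varies by a bounded factor on $D$, we obtain
\begin{equation}\label{loc}
|z|\le e^{o(\chi)}N\Phi .
\end{equation}

\textbf{Step B: the size of $N$.} Let $W=z/\phi_m$. By \eqref{loc} and \eqref{mom},
\[
\sup_{U_m}|W|\le e^{o(\chi)}N,\qquad \av W_m=P_mz+O(e^{-\delta\chi/2}N).
\]
Estimate \eqref{Lp}, with $G=|r|/\phi_m$, yields
\begin{equation}\label{Wp}
\|W\|_{p,m}\le C_p\big(1+e^{-\delta\chi/(5p)}N\big).
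\end{equation}
Use this with $p=2$ in each $U_m$, and use \eqref{loc} elsewhere. We get $\|z\|_{L^1}\le C(1+e^{-\delta\chi/10}N)$. Then \eqref{moser} gives
\[
N\le C\chi^n\big(1+e^{-\delta\chi/10}N\big)+e^{o(\chi)},
\]
so $N\le e^{o(\chi)}$. By \eqref{loc} and \eqref{Wp}, $z$ is moderate.

\textbf{Step C: conclusion.} By \eqref{var}, $\Var_mW\to0$. Interpolation with the bounds \eqref{Wp} gives \eqref{flat}. Finally, since $\partial_{\mathbf n}\eta_m=0$,
\[
\int\eta_m\cL z=\int z\,(\Delta\eta_m+\chi\nabla A\cdot\nabla\eta_m).
\]
The integrand vanishes in every $U_j$, so the integral is $O(e^{-\delta\chi+o(\chi)})$. Thus $P(\cL z)\to0$.
\end{proof}

For any moderate $z$ we have $P_mz=\av{z/\phi_m}_m+o(1)$. Consequently, if $z_1,z_2,z_3$ are moderate and satisfy \eqref{flat}, then \eqref{mom} gives
\begin{equation}\label{prod}
P_m(z_1z_2)=a_m\prod_{i=1}^2P_mz_i+o(1),\qquad P_m(z_1z_2z_3)=b_m\prod_{i=1}^3P_mz_i+o(1).
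\end{equation}

\begin{lemma}\label{Lproj}
Let $u$ be moderate and satisfy \eqref{flat}. Let $r$ be moderate, and let $\sigma\in\R$ and $y\in\R^k$ be bounded. Then the problem
\begin{equation}\label{linproj}
\cL z+(f'(u)-\sigma)z=r+\sum_me_m\psi_m,\qquad Pz=y,
\end{equation}
has a unique solution $(z,e)\in\mathcal D\times\R^k$. The function $z$ is moderate, and
\[
e_m=\big(h_m'(P_mu)-\sigma\big)y_m-P_mr+o(1).
\]
\end{lemma}
\begin{proof}
The problem is Fredholm of index zero. It is injective by Lemma \ref{Lpoin}, because $f'\le\frac13$. Put $N=1+|e|$, and apply Proposition \ref{Plin} to $z/N$. Apply $P_m$ to the equation and use \eqref{prod}. This gives the formula for $e_m$ with an error $o(N)$. Hence $N$ is bounded, and all the claims follow.
\end{proof}

\subsection{Nonlinear Projected Problem}
For $c\in\R^k$, consider
\begin{equation}\label{nl}
\cL u+f(u)=\sum_md_m\psi_m,\qquad Pu=c .
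\end{equation}
Write $h(c,\theta)=(h_1(c_1),\dots,h_k(c_k))$.

\begin{proposition}\label{Pnl}
For large $\chi$ and all $(c,\theta)\in\R^k\times[0,1]$, problem \eqref{nl} has a unique solution $(u,d)\in\mathcal D\times\R^k$, which depends smoothly on $(c,\theta)$. Moreover:
\begin{itemize}
\item[(i)] if $c$ stays bounded, then $u$ is moderate and satisfies \eqref{flat};
\item[(ii)] $d\to h$ in $C^\infty$ on compact subsets of $\R^k\times[0,1]$;
\item[(iii)] the zeros of $d(\cdot,\theta)$ lie in a bounded set independent of $\chi$ and $\theta$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mathcal F(u)=\int_0^uf$, and define
\begin{equation}\label{E}
E(u)=\frac12Q(u)-\int_\Omega\mathcal F(u)e^{-\chi A}.
\end{equation}
This functional is coercive on $H^1\cap L^4$. By Lemma \ref{Lpoin}, it is strictly convex on $\{Pu=c\}$ once $\Lambda>2/3$. Its minimizer on that set is the unique weak solution of \eqref{nl}. Testing with $(\pm e^{-\chi A}u-t)_+$ for large $t$ shows that $u$ is bounded, so $u\in\mathcal D$. The linearization of \eqref{nl} is invertible, as in Lemma \ref{Lproj}. The implicit function theorem gives smoothness.

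Suppose that both $c$ and $d$ are bounded. Proposition \ref{Plin}, with $q=g(u)$, shows that $u$ is moderate and satisfies \eqref{flat}. Applying $P$ to \eqref{nl} and using \eqref{prod}, we find
\begin{equation}\label{dh}
d=h(c,\theta)+o(1).
\end{equation}
Now fix $R$, and let $C_0=1+\max\{|h(c,\theta)|:|c|\le R,\ 0\le\theta\le1\}$. Suppose that $|d|\ge C_0$ at some point with $|c|\le R$, along a sequence $\chi\to\infty$. Since $d(0,\theta)=0$ and $d$ is continuous, we may choose these points with $|d|=C_0$. This contradicts \eqref{dh}. So $d$ is bounded whenever $c$ is. This proves (i), and shows that $d\to h$ locally uniformly.

Let $\partial^\alpha$ be a derivative in $(c,\theta)$ with $|\alpha|\ge1$. Then $(\partial^\alpha u,\partial^\alpha d)$ solves \eqref{linproj} with $\sigma=0$ and $y=\partial^\alpha c$. The term $r$ is a polynomial without constant term in $u$ and its derivatives of lower order. By induction and Lemma \ref{Lproj}, every $\partial^\alpha u$ is moderate and every $\partial^\alpha d$ is locally bounded. This proves (ii).

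If (iii) fails, there are solutions of \eqref{ss} with $N=|Pu|\to\infty$. Then $z=u/N$ solves $\cL z+g(u)z=0$, so Proposition \ref{Plin} applies to it. Divide \eqref{ss} by $N^3$, apply $P_m$, and use \eqref{prod}. We obtain $b_m(P_mz)^3\to0$ for each $m$. This is impossible, because $b_m>0$ and $|Pz|=1$.
\end{proof}

\subsection{Reduced Problem}
By Proposition \ref{Pnl}, the map $u\mapsto Pu$ is a bijection from the set of \emph{all} solutions of \eqref{ss} onto the set of zeros of $d(\cdot,\theta)$.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The map $h(\cdot,\theta)$ has $3^\ell$ real zeros, all non-degenerate. By Proposition \ref{Pnl}(ii) and (iii), $d$ has exactly one zero near each of them, and no others. The integral estimate and the exponential smallness follow from Proposition \ref{Pnl}(i).

Suppose that $\Lambda\ge\chi^s$. Apply \eqref{Lp} to $V=u/\phi_m-P_mu$, with $K=0$ and $G=|f(u)|/\phi_m$. The mean of $V$ is exponentially small, so $\|V\|_{p,m}\le C_p\chi^{-s}$. Thus $z=u-\sum(P_mu)\psi_m$ satisfies $\|z\|_{L^p}\le C_p\chi^{-s}$ and $\|\cL z\|_{L^p}\le C_p$. By \eqref{moser} and H\"older's inequality,
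\[
\|z\|_\infty\le C_p\chi^{n/p}(\chi^{-s}+\chi^{-2}).
\]
Taking $p$ large proves \eqref{unif}.

(ii) Suppose that, along a sequence with $\theta\to\bar\theta$, the map $d(\cdot,\theta)$ has $J=3^k+1$ distinct zeros $p^1,\dots,p^J$. They lie in a fixed cube. In the variable $c_i$, take Hermite interpolation at the nodes $p_i^1,\dots,p_i^J$, repeated according to multiplicity. Let $\mathcal I$ be the tensor product of these $k$ interpolation operators.

By Newton's formula and the bound for divided differences in terms of derivatives, $\mathcal I$ maps $C^{kJ}$ of the cube into the polynomials of degree less than $J$ in each variable, with norm bounded independently of the nodes. It fixes $h(\cdot,\bar\theta)$, since $J\ge4$. Therefore $\tilde d=\mathcal Id$ converges coefficientwise to $h(\cdot,\bar\theta)$, and $\tilde d$ vanishes at $p^1,\dots,p^J$.

Take a polydisc in $\mathbb C^k$ containing the cube and all complex zeros of $h(\cdot,\bar\theta)$. There are $3^k$ of these, counted with multiplicity. On the boundary of the polydisc, $|\tilde d-h|<|h|$ for large $\chi$. By the several-variable Rouch\'e theorem \cite{AY}, the two maps then have the same finite number of zeros in the polydisc, counted with multiplicity. Thus $J\le3^k$, a contradiction.

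(iii) Since $d(0,\theta)=0$, the function $\Gamma(c,\theta)=d(c,\theta)/c$ is smooth. It converges in $C^2$ on compact sets to $-\theta+(1+\theta)a_1c-b_1c^2$. Take $R$ so large that $(-R,R)$ contains all zeros of $d$ and the vertices of these parabolas, and that the parabolas are negative at $\pm R$. Then $\Gamma$ is strictly concave in $c$ on $[-R,R]$, and
\[
\max_{|c|\le R}\Gamma(c,\theta)\longrightarrow\tfrac14\rho_1(1+\theta)^2-\theta\quad\text{in }C^1[0,1].
\]
Since $\rho_1<1$, the limit has negative derivative on $[0,1]$, and it vanishes at $\theta_1^*$. So the maximum has a unique zero $\theta_\chi$, and $\theta_\chi\to\theta_1^*$. The function $\Gamma(\cdot,\theta)$ has two, one or no zeros according as $\theta<\theta_\chi$, $\theta=\theta_\chi$ or $\theta>\theta_\chi$.

None of these zeros is $c=0$. Indeed, if $\partial_cd(0,\theta)=0$, then $\partial_cu$ would be a nonzero solution of $\cL z=\theta z$, which is impossible for $\theta>0$.
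\end{proof}

\section{Eigenvalue Estimates and Stability Analysis}\label{S3}
\begin{proof}[Proof of Theorem \ref{T2}]
The min-max principle gives $\sigma_{k+1}\le\frac13-\Lambda\to-\infty$. Fix a real number $\sigma$ different from all the $h_m'(c_m)$. The number of eigenvalues greater than $\sigma$ is the positive index of the form
\[
\mathcal B(v,v)=-Q(v)+\big((f'(u)-\sigma)v,v\big)_\chi .
\]
By Lemma \ref{Lpoin}, $\mathcal B$ is negative definite on $\ker P$. For $y\in\R^k$, let $(z_y,My)$ be the solution of \eqref{linproj} with $r=0$. By Lemma \ref{Lproj}, the matrix $M$ converges to $\operatorname{diag}(h_m'(c_m)-\sigma)$. Moreover,
\[
\mathcal B(z_y,v)=\sum_m\|\psi_m\|_\chi^2\,(My)_m\,P_mv .
\]
Thus $H^1=\ker P\oplus\{z_y:y\in\R^k\}$ is a $\mathcal B$-orthogonal decomposition. On the second summand $\mathcal B$ has the symmetric matrix $DM$, where $D=\operatorname{diag}\|\psi_m\|_\chi^2$.

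The matrix $M$ is similar to $D^{-1/2}(DM)D^{-1/2}$, which is congruent to $DM$. So the positive index of $\mathcal B$ equals the number of positive eigenvalues of $M$, regardless of the sizes of the entries of $D$. For large $\chi$ this number is $\#\{m:h_m'(c_m)>\sigma\}$. Since $\sigma$ was arbitrary, the first $k$ eigenvalues converge as claimed. Finally, $h_m'(0)<0$, $h_m'(c_m^-)>0$ and $h_m'(c_m^+)<0$.
\end{proof}

\section{Admissible Signals}\label{S4}
For smooth Morse signals without critical points on the boundary, (G) is known from the theory of the Witten Laplacian \cite{LeP}. Spectral gaps for some degenerate potentials are studied in \cite{Del}. We give a direct proof for our class. It combines the IMS localization formula \cite{Sim} with a Lyapunov-type argument for Poincar\'e inequalities, as in \cite{BBCG}.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) At a peak, integration along the curves $t\mapsto(t^{\kappa_i}y_i)_i$ gives $A_m-A=(1+o(1))H$. Also, $H$ is comparable to $\sum|y_i|^{1/\kappa_i}$. By scaling and dominated convergence, $Z_m(\chi)\sim C\chi^{-\gamma_m}$. This proves (M).

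Passing to a chart changes $\int w^2e^{\chi A}$ and $\int|\nabla w|^2e^{\chi A}$ by bounded factors. Let $w$ be supported in a small neighborhood of the center of a chart. Let $X$ be a $C^1$ field, with $X_n\ge0$ on $\{y_n=0\}$ in the boundary case. Expanding $\int|\nabla w+tXw|^2e^{\chi A}\ge0$ and integrating by parts, we obtain for $t>0$
\begin{equation}\label{hardy}
\int|\nabla w|^2e^{\chi A}\ge t\int\big(\dv X+\chi X\cdot\nabla A-t|X|^2\big)w^2e^{\chi A}.
\end{equation}
We take $t=\varepsilon\chi^{2/\beta}$, with $\beta\ge2$ and $\varepsilon$ small, so that $t|X|^2\le\varepsilon(1+\chi|X|^\beta)$.

At a transit point, the bracket in \eqref{hardy} is at least $\dv X-\varepsilon+(c-\varepsilon)\chi|X|^\beta$. This is bounded below by a positive constant on a fixed neighborhood. Therefore
\begin{equation}\label{locgap}
\int|\nabla w|^2e^{\chi A}\ge c'\chi^{2/\beta}\int w^2e^{\chi A}.
\end{equation}

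At a peak, take $X=-(\kappa_iy_i)_i$ and $\beta=\max\{2,1/\min\kappa_i\}$. Then $|X|^\beta\le CH$ and $X\cdot\nabla A\ge H/2$ near $0$. The bracket is thus at least $\chi H/4-\gamma-1$. For a large fixed $R$, this is at least $1$ outside the box $\mathcal R=\{y\in\mathbb K:|y_i|\le(R/\chi)^{\kappa_i}\text{ for all }i\}$. Hence
\[
\int w^2e^{\chi A}\le t^{-1}\int|\nabla w|^2e^{\chi A}+(\gamma+2)\int_{\mathcal R}w^2e^{\chi A}.
\]
On $\mathcal R$ the weight varies by a bounded factor, and the diameter of $\mathcal R$ is $O(\chi^{-1/\beta})$. The Poincar\'e inequality on a box now gives \eqref{locgap}, provided that $\int_{\mathcal R}w\,dy=0$.

Cover $\bar\Omega$ by one such neighborhood for each peak and by finitely many neighborhoods of transit points. Take a subordinate smooth partition with $\sum\zeta_j^2=1$. Then
\[
|\nabla w|^2=\sum_j|\nabla(\zeta_jw)|^2-w^2\sum_j|\nabla\zeta_j|^2 .
\]
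On a subspace of codimension at most $k$, estimate \eqref{locgap} applies to every $\zeta_jw$. So $\lambda_{k+1}\ge c\chi^{s'}-C$ for some $s'>0$, as required.

(ii) Use normal coordinates at boundary points, and write $y=(y',y_n)$. Call a direction \emph{free} if $p$ is an interior point, or if the direction is tangent to the boundary. There are five cases.
\begin{enumerate}
\item $A$ has a nonzero derivative in a free direction, or $p\in\partial\Omega$ and $\partial_{\mathbf n}A(p)<0$. A constant field shows that $p$ is a transit point.
\item $\partial_eA(p)=0<\partial_e^2A(p)$ for a free unit direction $e$. The field $X=(\partial_eA)e$ has $X\cdot\nabla A=|X|^2$ and $\dv X(0)>0$. So $p$ is a transit point.
\item $p$ is an interior critical point with negative definite Hessian. It is a peak with all $\kappa_i=\frac12$.
\item $p$ is a non-degenerate maximum of $A|_{\partial\Omega}$, with tangential Hessian $-B$, and $b=\partial_{\mathbf n}A(p)>0$. Since $\nabla_{y'}A=-By'+o(|y'|)+O(y_n)$, it is a peak with $H=\frac12y'\cdot By'+by_n$. Here $\kappa_n=1$ and the other $\kappa_i$ equal $\frac12$.
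\item $p$ is a non-degenerate maximum of $A|_{\partial\Omega}$ and a non-degenerate critical point of $A$. After a shear that preserves the half-space, the Hessian is $\operatorname{diag}(-B,b)$, with $B>0$ and $b\ne0$. If $b<0$, then $p$ is a peak with all $\kappa_i=\frac12$. If $b>0$, the field $X=(-y'/n,y_n)$ has $\dv X=1/n$ and $X\cdot\nabla A\ge c|X|^2$, so $p$ is a transit point.
\end{enumerate}
These cases cover every point when $A$ is Morse, and the transit points listed are not local maxima. Under (H1) and (H2), every point falls under one of the first three cases.

(iii) The closure of $\Omega$ is a finite union of intervals, each having some $x_m$ as an endpoint, on which $A$ strictly decreases away from $x_m$. Write such an interval as $[0,l]$, with $x_m=0$. If $w(0)=0$, then
\[
\int_0^lw^2e^{\chi A}\le l\int_0^lw'(s)^2\int_s^le^{\chi A(x)}\,dx\,ds\le l\,\varepsilon(\chi)\int_0^lw'^2e^{\chi A},
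\]
where $\varepsilon(\chi)=\sup_s\int_s^le^{\chi(A(x)-A(s))}dx$. By strict monotonicity and compactness, $\varepsilon(\chi)\to0$. The conditions $w(x_m)=0$ define a subspace of codimension $k$, so (G) holds.
\end{proof}

\section{Persistence and Extinction}\label{S5}
\begin{lemma}\label{Lpers}
Assume (G) and (M). Fix $\theta<\theta_m^*$ and numbers $c_m^-<c_*<c_m^+\le M$. For large $\chi$, if a solution of \eqref{par} satisfies
\begin{equation}\label{crit}
\av{\min\{u/\phi_m,M\}}_m\ge c_*
\end{equation}
at $t=0$, then it does so along a sequence of times tending to infinity. If $B_m\subset\Omega$, the same holds under the boundary condition $u=0$.
\end{lemma}
\begin{proof}
It suffices to show that \eqref{crit} holds again at some time in $[\frac12,1]$. By comparison, we may lower the initial data so that $W=u/\phi_m$ satisfies $0\le W(0)\le M$ in $\Omega$ and $\av{W(0)}_m=c_*$. We have
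\[
\phi_mW_t=\nabla\cdot(\phi_m\nabla W)+\phi_m\,g(\phi_mW)W .
\]
Hence $0\le W\le Me^{t/4}$, and $g(\phi_mW)W$ is bounded in $U_m$ for $t\le1$. Testing with $\xi_m^2W$ gives $\int_0^1\av{\xi_m^2|\nabla W|^2}_m\,dt\le C$. By \eqref{poin}, $\int_0^1\Var_mW\,dt\to0$. Testing with $\xi_m^2$ and using \eqref{mom}, we find that $c(t)=\av{W(t)}_m$ satisfies
\[
c(t)=c_*+\int_0^th_m(c(s))\,ds+o(1),
\]
uniformly for $t\in[0,1]$ and uniformly in the data. By Gronwall's inequality, $c$ converges uniformly to the solution of $\dot c=h_m(c)$ with $c(0)=c_*$. On $[\frac12,1]$ that solution lies in a compact subset of $(c_*,M)$. Choose $t\in[\frac12,1]$ with $\Var_mW(t)=o(1)$. Then \eqref{crit} follows from $\min\{W,M\}\ge\min\{c,M\}-|W-c|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Large multiples of $e^{\chi A}$ are supersolutions, so each orbit is bounded. By parabolic regularity it is precompact. The energy \eqref{E} is a strict Lyapunov functional, so the $\omega$-limit set is a connected set of steady states \cite[Section 4.3]{Hen}. By Theorem \ref{T1} it is a single point.

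Suppose that $u_0\ge\varepsilon>0$ near the peak $x_m$. Scaling in its chart gives
\[
\liminf_{\chi\to\infty}\av{\min\{u_0/\phi_m,M\}}_m\ge\frac{\int_{\mathbb K}\min\{\varepsilon,Me^{-H}\}\,dy}{\int_{\mathbb K}e^{-H}\,dy}.
\]
The right side tends to infinity as $M\to\infty$. Fix $c_*\in(c_m^-,c_m^+)$, and then fix $M\ge c_m^+$ so that it exceeds $c_*$. By Lemma \ref{Lpers}, the limiting steady state satisfies $\av{u/\phi_m}_m\ge c_*$. Its height at $x_m$ must therefore be $c_m^+$.
\end{proof}

\section{Degenerate Signals}\label{S6}
We first record an elementary fact about the leading part of the energy of a spike. The polynomial
\begin{equation}\label{quartic}
\frac\theta2c^2-\frac{1+\theta}3\,2^{-\gamma}c^3+\frac14\,3^{-\gamma}c^4
\end{equation}
takes a negative value if and only if $(1+\theta)^2(3/4)^\gamma>\frac92\theta$.

\subsection{Analytic Signals}
\begin{proof}[Proof of Theorem \ref{T5}]
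By the \L ojasiewicz gradient inequality, a strict local maximum of an analytic function is an isolated critical point. We may thus assume that $B_m\subset\Omega$ and that $\nabla A\ne0$ in $B_m\setminus\{x_m\}$. Define $\eta_m$, $\delta$ and $U_m$ as in Section \ref{S2}. Then $U_m$ is a smooth domain. It is connected because each of its components contains a local maximum.

\textbf{Step A: subsolutions.} We claim that $\cL u+f(u)=0$ has a positive solution $\underline u_m$ in $U_m$ that vanishes on $\partial U_m$. Fix a cut-off $\zeta\in C_c^\infty(U_m)$, with $0\le\zeta\le1$, equal to $1$ near $x_m$.

Suppose first that the kernel of $D^2A(x_m)$ has dimension at most one. By the splitting lemma, $A_m-A=|y'|^2+y_n^{2j}$ in suitable coordinates. So $x_m$ is a peak of exponent $\gamma\le n/2$, and $\theta<\Theta(\gamma)$. On the domain $U_m$, the signal is tame with one peak. Apply the Dirichlet version of Lemma \ref{Lpers} in this domain, with initial data $M\zeta\phi_m$. The $\omega$-limit set of this orbit consists of steady states and contains a nonzero one.

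Suppose next that the kernel has dimension at least two. Use linear coordinates $(y',y'')\in\R^{n-2}\times\R^2$, with the $y''$-plane in the kernel. Since $A\le A_m$, the cubic terms in $y''$ alone vanish. Hence $A_m-A\le C(|y'|^2+|y''|^4)$, and $Z_m(\chi)\ge c\chi^{-(n-1)/2}$. A Laplace integral with an analytic phase at a strict extremum has the asymptotic form $Z_m(\chi)\sim C\chi^{-\gamma}(\log\chi)^j$ with $C>0$; see \cite[Chapter 7]{AGV}. So $\gamma\le(n-1)/2$, and
\[
(1+\theta)^2(3/4)^\gamma\ge(4/3)^{1/2}(1+\theta)^2(3/4)^{n/2}>\tfrac98\cdot4\theta .
\]
The quantity $e^{\chi A_m}E(c\zeta\phi_m)/Z_m(\chi)$ converges to \eqref{quartic}, which is negative for a suitable $c$. The minimizer of $E$ on $H_0^1(U_m)\cap L^4(U_m)$ is then a nonzero solution. It is positive, as in Section \ref{S2}.

In both cases $\max\underline u_m>\theta$, because $0<Q(\underline u_m)=(f(\underline u_m),\underline u_m)_\chi$. Extend $\underline u_m$ by zero, and put $\underline u_I=\sum_{m\in I}\underline u_m$.

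\textbf{Step B: supersolutions.} The function $v_m=e^{\chi(A-A_m+\delta)/2}$ satisfies
\[
\cL v_m=-\Big(\frac{\chi^2}4|\nabla A|^2+\frac\chi2\Delta A\Big)v_m .
\]
On the core $K_m=\{x\in B_m:A\ge A_m-\delta/2\}$ we have $v_m\ge e^{\delta\chi/4}$ and $\cL v_m\le C\chi v_m$. On $B_m\setminus K_m$ we have $\cL v_m\le-c\chi^2v_m$. It follows that $\cL(tv_m)+f(tv_m)<0$ in $B_m$ for every $t\ge1$. So $tv_m$ cannot touch $\underline u_m$ from above, and therefore $\underline u_m\le v_m$ in $U_m$.

Let $v_0\in\mathcal D$ solve $\frac\theta2v_0-\cL v_0=e^{-\delta\chi/3}$. Then $v_0>0$. Integrating the equation and using \eqref{moser} gives $v_0\le C\chi^ne^{-\delta\chi/3}$. Define
\[
\bar u_I=V+v_0,\qquad V=\sum_{m\in I}\eta_mv_m .
\]
The terms of $\cL V$ that contain derivatives of $\eta_m$ are $O(\chi e^{-\delta\chi/2})$. Hence
\[
\cL\bar u_I<\sum_{m\in I}\eta_m\cL v_m+\frac\theta2v_0 .
\]
We check that $\cL\bar u_I+f(\bar u_I)<0$. On $K_m$, $m\in I$, this holds because $g(\bar u_I)\le-e^{\delta\chi/4}$. Elsewhere, $\cL\bar u_I<-c\chi^2V+\frac\theta2v_0$. If $V\le v_0$, then $\bar u_I$ is small and $f(\bar u_I)\le-\frac\theta2v_0$. If $V>v_0$, then $\frac\theta2v_0+f(\bar u_I)\le V$. This proves the inequality in all cases. Note that $\underline u_I\le\bar u_J$ whenever $I\subset J$.

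\textbf{Step C: counting.} We extend the argument of Amann's three solutions theorem, using the fixed point index in convex sets \cite{Am76}. Let $\mathcal C$ be the order interval $[0,\bar u_{\{1,\dots,k\}}]$ in $C(\bar\Omega)$. For large $\kappa$, the map $Tu=(\kappa-\cL)^{-1}(\kappa u+f(u))$ is compact and increasing on $\mathcal C$. It maps each interval $[\underline u_I,\bar u_J]$, $I\subset J$, into itself.

By the strong maximum principle and Hopf's lemma, a fixed point in this interval satisfies $u<\bar u_J$ on $\bar\Omega$, and $u>\underline u_m$ on $\bar U_m$ for $m\in I$. So the fixed points in $[\underline u_I,\bar u_J]$ lie in its interior relative to $\mathcal C$, and their total index is $1$. Taking $I=J$ gives the solutions described in the theorem.

Call a fixed point \emph{high} at $m$ if $u\ge\underline u_m$, and \emph{low} at $m$ if $u\le\bar u_{\{1,\dots,k\}\setminus\{m\}}$. These conditions exclude each other, because $v_0<\theta<\max\underline u_m$. Each defines an open and closed subset of the set of fixed points. The fixed points that are high on $I$ and low outside $J$ are exactly those in $[\underline u_I,\bar u_J]$, so they have index $1$.

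Now prescribe, for each $m$, one of the states ``high'', ``low'' or ``neither''. If ``neither'' occurs $j$ times, inclusion--exclusion shows that the corresponding class has index $(1-1-1)^j\ne0$. All $3^k$ classes are therefore nonempty.
\end{proof}

\subsection{Two Counterexamples}
\begin{proof}[Proof of Theorem \ref{T6}(i)]
The only critical point of $A$ is the origin, which is not a local maximum. On the part of the circle where $x\le0$, we have $\partial_{\mathbf n}A=25x^{25}-4y^4-6x^4y^2<0$. On the part where $x>0$,
\[
A=x^{25}+x^6-2x^4+2x^2-1,
\]
whose derivative $25x^{24}+x(6x^4-8x^2+4)$ is positive. So $(1,0)$ is the only local maximum. It falls under case 4 of Section \ref{S4}, so its exponent is $3/2$. Also $\Theta(3/2)<\Theta(1)=1/3$.

Let $R=\chi^{-2/49}$. Let $0\le\zeta\le1$ be a smooth cut-off equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Consider $u=c\,\zeta(x/R)e^{\chi A}$. On its support, $\chi x^{25}\to0$ uniformly. The scaling $x=\chi^{-1/8}X$, $y=\chi^{-1/4}Y$ gives, for $j=1,2,3$,
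\[
\int_\Omega\zeta(x/R)^{j+1}e^{j\chi A}\sim C_*(j\chi)^{-3/8},\qquad C_*=\int_{\R^2}e^{-Y^4-X^4Y^2}\,dX\,dY .
\]
The constant $C_*$ is finite, as one sees by integrating first in $X$. The gradient term is of lower order:
\[
Q(u)\le CR^{-2}\int_R^{2R}\!\!\int_\R e^{-\chi x^4y^2}\,dy\,dx\le C\chi^{-1/2}R^{-3}=o(\chi^{-3/8}).
\]
Hence $\chi^{3/8}E(u)/C_*$ converges to \eqref{quartic} with $\gamma=3/8$. For $\theta=1/3$ this is negative for a suitable $c$, because $(3/4)^{3/8}>(3/4)^{1/2}>27/32$. So for large $\chi$ the global minimizer of $E$ is a nonzero solution of \eqref{ss}.
\end{proof}

The next construction alternates between different behaviors on nested scales. A construction of this kind was used for a linear eigenvalue problem in \cite{Zha}.

\begin{proof}[Proof of Theorem \ref{T6}(ii)]
Let $\omega$ be smooth and non-decreasing, with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$. Let $T>0$ and $L=1+e^{2T}$. Define
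\[
A(x)=-e^{-1/x^2}-\sum_{i\ge1}e^{-i^2}\omega\big(i(L^i|x|-1)\big),\qquad A(0)=0 .
\]
The series converges in every $C^N$ norm, and $xA'(x)<0$ for $x\ne0$. By Theorem \ref{T3}(iii), (G) holds with $k=1$.

Put $\chi=te^{j^2}$, where $1/j\le t\le3T+3$, and put $x=L^{-j}y$. As $j\to\infty$, we have $\chi A=o(1)$ for $|y|\le1$, and $\chi A=-t+o(1)$ for $1+1/j\le|y|\le L$. For $|y|\ge Lj/(j-1)$ we have $\chi A\le-e^{2j-1}/j$. Therefore, uniformly in $t$,
\[
L^jZ_1(te^{j^2})=2\big(1+e^{2T-t}\big)+o(1).
\]
Along $\chi_j=Te^{j^2}$, hypothesis (M) thus holds with
\[
\rho_1=\frac4{(1+e^T)(1+e^{-T})} .
\]
For $T$ large this gives $\theta_1^*<\theta$. Along $\chi_j'=e^{j^2}/j$, hypothesis (M) holds with $a_1=b_1=1$, so $\theta_1^*=1$. Both claims follow from Theorem \ref{T1}(i).
\end{proof}

\subsection{Discussion}
Under (G) and (M), a maximum influences the limiting steady states only through the two ratios $a_m$ and $b_m$. For a peak, these depend only on the exponent $\gamma_m$. A flatter peak has a smaller exponent and tolerates a higher Allee threshold. Theorem \ref{T6} shows the two ways in which this picture can change. A degenerate saddle may hold the population long enough to act as an additional habitat, so that (G) fails. The ratios in (M) may also oscillate, so that increasing $\chi$ repeatedly destroys and restores the positive steady states.

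Some cases remain open. When $k\ge2$ and $\theta$ equals a critical value $\theta_m^*$, we have an upper bound for the number of steady states but not the exact number. Our classification does not cover $a_m=0$, or maxima attained along curves or surfaces. We have also not treated the two-species systems of \cite{KW}.

\end{document}
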